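\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\cd}[2][]{\vcenter{\hbox{\xymatrix#1{#2}}}}

\title{An elementary obstruction in quasi-category theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We observe that every edge added by an inner anodyne extension is the long edge of a non-degenerate $2$-simplex. This gives a simpler proof, with no fibrations or lifting problems, of Campbell's theorem that a trivial cofibration in Joyal's model structure can be bijective on $0$-simplices without being inner anodyne.
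\end{abstract}

\maketitle

\section{Introduction} \label{secintro}
The \emph{inner anodyne} morphisms of simplicial sets are the retracts of countable composites of pushouts of coproducts of the inner horn inclusions $\Lambda^n_k \lra \Delta^n$, $0<k<n$. Like the inner horn inclusions themselves, they are (i) monomorphisms, (ii) bijective on $0$-simplices, and (iii) weak categorical equivalences, that is, weak equivalences in Joyal's model structure (for the last property see \cite[Lemma 2.2.5.2]{htt}). Joyal asked whether these three properties characterise them \cite[\S2.10]{joyalnotes}. Campbell \cite{campbell} showed that they do not, by exhibiting a counterexample $f \colon \Delta^1 \lra S$; the opposite of this morphism is treated in \cite[Tag 01HD]{kerodon}.

The substance of Campbell's theorem is that $f$ is not inner anodyne, which he proves in four steps. He computes that the pullback of $f$ along an epimorphism $\Delta^2 \lra S$ is an outer horn inclusion; he recognises this as a morphism between nerves of categories, and hence as an inner fibration; he descends that property along the epimorphism to $f$; and he concludes by a lifting argument, which shows that an inner anodyne inner fibration is invertible.

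In this note we replace all four steps by one observation about $1$- and $2$-simplices (Lemma~\ref{lem}), which is read off from the definition above by asking at what stage an edge first appears. The simplicial set $S$ has a single non-degenerate $2$-simplex, and it then suffices to look at one face of that simplex (Theorem \ref{thm}). The same test shows that every pushout of $f$ is again a counterexample (Corollary \ref{cor}).

The morphism $f$, and the two-out-of-three argument by which we verify (iii), are Campbell's; they are given in full in \S\ref{secex}. The pairing of an attached simplex with the face missing from its horn is also familiar: it underlies the combinatorial descriptions of composites of horn attachments due to Moss \cite{moss} and, for inner horns, Henry \cite[\S3]{henry}. Our point is that enough of this pairing survives the passage to retracts to answer Joyal's question.

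\section{The counterexample} \label{secex}
We refer to $1$-simplices as \emph{edges}. The \emph{long edge} of a $2$-simplex $\sigma$ is $d_1(\sigma)$, and its \emph{short edges} are $d_0(\sigma)$ and $d_2(\sigma)$.

\begin{definition}[Campbell] \label{def}
Let $s^0 \colon \Delta^2 \lra \Delta^1$ be the morphism sending the vertices $0,1,2$ to $0,0,1$. Define $S$, $g$, and $\alpha$ by the pushout square on the left below, and let $f \colon \Delta^1 \lra S$ be the long edge of the $2$-simplex $\alpha$, which is pictured on the right.
\begin{equation*}
\cd[@=3em]{
\Lambda^2_1 \ar[r]^-{s^0|_{\Lambda^2_1}} \ar[d] & \Delta^1 \ar[d]^-g \\
\Delta^2 \ar[r]_-{\alpha} & S
}
\qquad\qquad
\cd[@=3em]{
x \ar[rr]^-f \ar@{=}[dr] & {} \ar@{}[d]|(0.4){\alpha} & y \\
& x \ar[ur]_-g &
}
\end{equation*}
\end{definition}

The simplices that this pushout adds to $\Delta^1$ are those of $\Delta^2$ outside $\Lambda^2_1$, namely $02$, $012$, and their degeneracies. Hence $f \neq g$, and $\alpha$ is the only non-degenerate $2$-simplex of $S$. We shall play these two facts against the following general lemma.

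\begin{lemma} \label{lem}
If $i \colon A \lra B$ is inner anodyne, then every edge $e$ of $B$ outside the image of $i$ is the long edge of a non-degenerate $2$-simplex of $B$.
\end{lemma}
\begin{proof}
Write $i$ as a retract of an inclusion $K_0 \subseteq K = \bigcup_m K_m$, where each $K_{m+1}$ is obtained from $K_m$ by attaching simplices along inner horns. The retraction is a surjection $q \colon K \lra B$ which carries $K_0$ into the image of $i$. Let $m$ be least such that $K_m$ has an edge $e'$ with $q(e') = e$. Then $m>0$, and $e'$ is not in $K_{m-1}$.

A horn $\Lambda^n_k$ with $n \geq 3$ contains every edge of $\Delta^n$, and $\Lambda^2_1$ lacks only the long edge of $\Delta^2$. So $e'$ is the long edge of a $2$-simplex $\sigma$ whose short edges lie in $K_{m-1}$. By the minimality of $m$, the long edge $e$ of $q(\sigma)$ differs from both short edges of $q(\sigma)$. This cannot happen in a degenerate $2$-simplex, since $d_1s_0 = d_0s_0$ and $d_1s_1 = d_2s_1$.
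\end{proof}

\begin{theorem}[Campbell] \label{thm}
The morphism $f \colon \Delta^1 \lra S$ is a monomorphism, is bijective on $0$-simplices, and is a weak categorical equivalence. It is not inner anodyne.
\end{theorem}
\begin{proof}
The pushout yields a morphism $r \colon S \lra \Delta^1$ with $rg = 1$ and $r\alpha = s^0$. Then $rf = s^0d^1 = 1$, so $f$ is a monomorphism. By construction $g$ is inner anodyne, and so it is bijective on $0$-simplices and a weak categorical equivalence. Both properties pass by two-out-of-three from $g$ to $r$, and from $r$ to $f$.

The edge $g$ is outside the image of $f$, since $g = fu$ would give $u = rg = 1$ and so $g = f$. The only non-degenerate $2$-simplex of $S$ has long edge $f$, not $g$. By Lemma \ref{lem}, $f$ is not inner anodyne.
\end{proof}

\begin{corollary} \label{cor}
Every pushout $j \colon A \lra B$ of $f$ has the properties \textup{(i)--(iii)} and is not inner anodyne. In particular, every non-empty simplicial set is the domain of a counterexample.
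\end{corollary}
\begin{proof}
Trivial cofibrations in Joyal's model structure are stable under pushout, as are morphisms bijective on $0$-simplices. A non-degenerate $2$-simplex of $B$ either lies in $A$ or is the image of $\alpha$, and in both cases its long edge lies in $A$. Since the image of the edge $g$ does not lie in $A$, Lemma~\ref{lem} shows that $j$ is not inner anodyne.
\end{proof}

\begin{remark}
Campbell's application to the fibrations of Joyal's model structure uses the further fact that $f$ is an inner fibration. We did not need this, but it too can be seen from edges alone. A simplex of $S$ is outside the image of $f$ precisely when it is $g$, $\alpha$, or a degeneracy of one of these, that is, when $g$ is one of its edges. If $g$ is an edge of an $n$-simplex of $S$, then it is an edge of each inner horn of that simplex. Indeed, for $n \geq 3$ the horn contains all the edges, and a $2$-simplex with long edge $g$ is degenerate and so has $g$ as a short edge. Hence a simplex lies in the image of the monomorphism $f$ as soon as one of its inner horns does, which is the required lifting property.
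\end{remark}

\end{document}
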